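\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\LIN}{\mathbf{LIN}}
\newcommand{\Dcmp}{\mathbf{Dcmp}}
\newcommand{\Int}{\mathbf{Int}}
\DeclareMathOperator{\Map}{Map}
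\DeclareMathOperator{\Culf}{Culf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}\ }{\end{numbered}}

\title[Decomposition spaces, operads and intervals]{Decomposition spaces,
operads and intervals: the classification of incidence coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'alvez-Carrillo, Kock and Tonks proved that a decomposition space determines a
coherently coassociative coalgebra with coefficients in $\infty$-groupoids.
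Stern showed that all such coalgebras arise in this way, and G\"odicke described
their homomorphisms. We extend this classification from the associative operad
to every $\infty$-operad and $\infty$-properad, and indeed to every structure
governed by a symmetric monoidal $\infty$-category. Special cases describe all
cocommutative coalgebras and all bialgebras.

For an arbitrary $\infty$-operad we then eliminate the exactness conditions
altogether: the coalgebras and their basis-preserving homomorphisms form the free
cocompletion of an $\infty$-category of intervals. In the associative case this
proves the G\'alvez--Kock--Tonks conjecture in full: from any complete
decomposition space, the space of culf maps to the decomposition space of
intervals is contractible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The main theorem of G\'alvez-Carrillo, Kock and Tonks \cite[Theorem~7.4]{GKT1}
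attaches to each decomposition space $X$ a coassociative coalgebra in $\LIN$, the
$\infty$-category of slices $\Sp_{/I}$ and linear functors. Its comultiplication
is the span
$$X_1\longleftarrow X_2\longrightarrow X_1\times X_1 .$$
This paper strengthens that theorem in three ways.
(1)~Coassociativity is replaced by an arbitrary algebraic structure, and the
construction becomes an equivalence of $\infty$-categories.
(2)~When the structure is given by an $\infty$-operad, the coalgebras are
classified by presheaves subject to no exactness condition.
(3)~The terminal presheaf is identified, which proves the conjecture on the
universal decomposition space announced in the introduction of \cite{GKT1}.
Points (2) and (3) are new already for coassociative coalgebras.

\begin{para}{Running example: graphs.}\label{ex:intro}
(Continued in \ref{ex:graphs}.) Schmitt's coalgebra comultiplies a graph $G$ with
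vertex set $V$ by summing $G|A\otimes G|B$ over all splittings $V=A\sqcup B$. It
comes from a decomposition space \cite[10.3]{GKT1}, but it has three features on
which \cite[Theorem~7.4]{GKT1} is silent. It is cocommutative. It is determined
by a presheaf on finite sets and injections, namely the restriction species of
graphs \cite{Schmitt}, and any such presheaf would do. Finally, it has a
canonical homomorphism to the binomial coalgebra, which forgets the edges. These
features are instances of (1), (2) and (3). In particular, (2) says that
\emph{every} coalgebra in $\LIN$ comes from a restriction species, once finite
sets and injections are replaced by intervals and culf maps.
\end{para}

\subsection*{Related work on coalgebras in spans}

Decomposition spaces are the unital $2$-Segal spaces of Dyckerhoff and
Kapranov \cite{DK}. The converse of \cite[Theorem~7.4]{GKT1} is due to
Stern \cite{Stern}. G\"odicke \cite{Godicke} extended it to homomorphisms and to
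bimodules; the associative case of Theorem~\ref{thm:class} below is his theorem.
Contreras, Mehta and Stern \cite{CMS} matched equivalence classes of commutative
pseudomonoids in spans of \emph{sets} with $2$-Segal $\Gamma$-sets, leaving the
higher-categorical version to future work. Burkin \cite{Burkin} introduced
twisted arrow categories of discrete operads and $2$-Segal presheaves on them,
and Hoang \cite{Hoang} defined twisted arrow $\infty$-categories of simplicial
operads. Penney \cite{Penney1,Penney2} constructed lax algebras and lax bialgebras
in spans.

Our starting point is the adjunction between twisted arrows and spans, in the
form given by Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN}. They also
deduce from it a description of functor categories into spans, which G\"odicke,
Ho and Stern \cite{GHS} have recently extended to iterated spans, with a view to
lax $E_n$-algebras. Twisted arrows were used to construct associative
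(co)algebras in \cite[\S6]{GKT1} and \cite{Penney1,Haugseng}. We do not consider
lax structures here.

\subsection*{Related work on intervals}

Following Lawvere's Hopf algebra of intervals \cite{LM}, the paper \cite{GKT3}
constructs a large decomposition space $U$ of intervals. It proves that the space
of culf maps $X\to U$ is connected for every complete $X$, and conjectures that
it is contractible. The best result known to us is that of Forero \cite{Forero},
who proved the conjecture for $1$-truncated, locally discrete $X$. Kock and
Spivak \cite{KS} (for sets) and Hackney and Kock \cite{HK} (for spaces) showed
that each \emph{slice} of the category of decomposition spaces and culf maps is a
presheaf topos. Hackney and Kock observed that the conjecture would give a global
statement, and they introduced the ambifinal--culf factorisation system, whose
operadic version we use. We argue in the other direction: we prove the global
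statement directly and read off the conjecture.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the adjunction. In
Section~\ref{sec:monoidal} we turn monoidal functors on a twisted arrow
$\infty$-category $\Tw(\cP)$ into presheaves, by freely making the monoidal unit
initial. For an $\infty$-properad $\cP$ this produces an $\infty$-category
$\Delta_\cP$ whose objects are the operations of $\cP$.
Section~\ref{sec:class} defines $\cP$-decomposition objects and proves:

\medskip\noindent\textbf{Theorem~\ref{thm:class}.}
\emph{Let $\cP$ be a small symmetric monoidal $\infty$-category and let $\cC$
have finite limits. The $\infty$-category of $\cP$-coalgebras in $\Span(\cC)$ is
equivalent to that of $\cP$-decomposition objects in $\cC$ and ikeo--culf spans.}
\medskip

In Section~\ref{sec:operads} we compute $\Delta_\cO$ for an $\infty$-operad
$\cO$, and reduce the axiom to a condition on active--inert squares.
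Section~\ref{sec:intervals} introduces $\cO$-intervals. The key observation is
that mapping out of an interval preserves all colimits, which leads to:

\medskip\noindent\textbf{Theorem~\ref{thm:free}.}
\emph{For every small $\infty$-operad $\cO$, the $\infty$-category of
$\cO$-coalgebras in $\LIN$ and based homomorphisms is the free cocompletion of
the $\infty$-category of $\cO$-intervals and culf maps.}
\medskip

The terminal object of a presheaf category is the colimit of all representables.
In Section~\ref{sec:universal} we compute the colimit of all intervals, and obtain
a universal $\cO$-decomposition space for each $\cO$. In particular:

\medskip\noindent\textbf{Theorem~\ref{thm:GKT}.}
\emph{For every complete decomposition space $X$, the space of culf maps
$X\to U$ is contractible.}
\medskip

Section~\ref{sec:examples} treats cocommutative coalgebras and bialgebras,
describes the associative and commutative intervals explicitly, and determines
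which reductions of incidence coalgebras are induced by culf maps.

\section{Preliminaries on spans and twisted arrows}\label{sec:prelim}

\begin{para}{Conventions.}
We write $\Sp$ for the $\infty$-category of spaces, $\yo:\cA\to\PSh(\cA)$ for the
Yoneda embedding, and $|\cA|$ for the classifying space of $\cA$. Throughout,
$\cC$ is an $\infty$-category with finite limits, with its cartesian monoidal
structure. A symmetric monoidal $\infty$-category $\cA$ is viewed as a functor
$\langle k\rangle\mapsto\cA^k$ on the category $\Fin_*$ of finite pointed sets, and
$\Fun^\otimes$ denotes strong symmetric monoidal functors.

A natural transformation is \emph{cartesian} on an arrow if the corresponding
naturality square is a pullback. The \emph{prism lemma} is the pasting law: if
the right-hand one of two adjacent squares is a pullback, then the left-hand one
is a pullback if and only if their composite is.
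\end{para}

\begin{para}{Twisted arrows.}
Let $\Tw(\cB)\to\cB\op\times\cB$ be the left fibration classified by the
mapping-space functor of $\cB$. The objects of $\Tw(\cB)$ are the arrows of
$\cB$, and its morphisms have the form $f\to hfg$. We call $f\to fg$
\emph{active} and $f\to hf$ \emph{segalic}. A composable triple determines a
\emph{basic square}
$$[h,f,g]\;=\;\vcenter{\xymatrix{f\ar[r]\ar[d]&fg\ar[d]\\ hf\ar[r]&hfg.}}$$
Factoring $g$ or $h$ expresses a basic square as a pasting of two others. The
functor $\Tw$ preserves products, and there is a natural equivalence
$\Tw(\cB\op)\simeq\Tw(\cB)$ which exchanges active and segalic morphisms.
\end{para}

\begin{theorem}[{\cite[Theorem~2.18]{HHLN}}]\label{thm:HHLN}
Naturally in $\cB$ and in pullback-preserving functors of $\cC$, the space
$\Map(\cB,\Span(\cC))$ is equivalent to the space of functors
$G:\Tw(\cB)\op\to\cC$ taking basic squares to pullbacks. The functor
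corresponding to $G$ sends $f:x\to z$ to the span
$G(\id_x)\leftarrow G(f)\to G(\id_z)$.
\end{theorem}

\begin{para}{Coalgebras.}
Since $\Span$ preserves products, $\Span(\cC)$ is symmetric monoidal. Linear
functors between slices of $\Sp$ are the same as spans \cite{HLA}, and as usual we
take $\Span(\Sp)$ as the model for $\LIN$.

For a small symmetric monoidal $\infty$-category $(\cP,\oplus,0)$ and a symmetric
monoidal $\infty$-category $\cV$, put
$$\Coalg_\cP(\cV)=\Fun^\otimes(\cP\op,\cV).$$
A homomorphism of coalgebras in $\Span(\cC)$ is \emph{based} if its underlying
spans have invertible left legs. In $\LIN$ this means that its components are of
the form $F_!$, that is, they send basis elements to basis elements.
\end{para}

\begin{para}{Properads and operads.}\label{properads}
Following Barkan and Steinebrunner \cite{BS}, we call $\cP$ an
\emph{$\infty$-properad} if its space of arrows is a free commutative monoid, and
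the nerve of $\oplus:\cP\times\cP\to\cP$ is culf, that is, cartesian on the active
maps of $\Delta$. (By \cite[Lemma~4.3]{GKT1} it is equivalent to ask this only for
$d_1:N_2\to N_1$, as is done in \cite{BS}.) The free generators are called
\emph{operations}. Thus each arrow is uniquely a finite sum of operations, and a
factorisation of a sum is uniquely a sum of factorisations.

A small $\infty$-operad $\cO$ has a symmetric monoidal envelope $\cE$
\cite[\S2.2.4]{HA}, and $\cO$-coalgebras are the same as $\cE$-coalgebras. The
objects of $\cE$ are the finite families of colours, and
\begin{equation}\label{eq:env}
\cE(w,x\oplus z)\simeq\coprod_S\cE(w_S,x)\times\cE(w_{S^c},z),
\end{equation}
where $S$ runs over the subsets of the index set of $w$. The envelope is an
$\infty$-properad, whose operations are the arrows with a single colour as target
\cite{HaugsengKock,BS}. We use the subscripts $\cO$ and $\cE$ interchangeably.
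\end{para}

\section{Monoidal functors as presheaves}\label{sec:monoidal}

In \cite[Proposition~6.6]{GKT1}, simplicial objects are identified with monoidal
functors on a twisted arrow category. To generalise this we first need a
replacement for $\Delta$. It comes from the following construction, which for
ordinary categories is dual to the affine completion of \cite{HT,HS}.

If the unit $0$ of a symmetric monoidal $\infty$-category is initial, there are
coprojections $a\to a\oplus b\leftarrow b$. A $\cC$-valued presheaf $X$ on it is
\emph{multiplicative} if $X(0)$ is terminal and the induced maps
$X(a\oplus b)\to X(a)\times X(b)$ are equivalences.

\begin{prop}\label{prop:unit}
For every small symmetric monoidal $\infty$-category $\cD$ there is an
essentially surjective symmetric monoidal functor $\cD\to\cD^\natural$ with the
following properties.
\begin{enumerate}
\item The unit $0$ is initial in $\cD^\natural$.
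\item $\Map_{\cD^\natural}(a,b)\simeq\colim_{f\in\cD\op}\Map_\cD(a\oplus f,b)$,
where $a\oplus f\to b$ represents the composite $a\to a\oplus f\to b$.
\item Naturally in $\cC$, the $\infty$-category $\Fun^\otimes(\cD\op,\cC)$ is
equivalent to the full subcategory of multiplicative presheaves in
$\Fun((\cD^\natural)\op,\cC)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cA=\cD\op$ and equip $\PSh(\cA)$ with Day convolution. The terminal presheaf
$R=\colim_{f\in\cA}\yo f$ underlies the terminal commutative algebra. Let
$\cA'\subset\Mod_R(\PSh(\cA))$ be the full subcategory of free modules
$R\otimes\yo a$. It contains the unit and is closed under tensor product. Put
$\cD^\natural=(\cA')\op$.

The unit $R$ is a terminal module, which gives (1). Since $\otimes$ preserves
colimits in each variable,
$$\Map_R(R\otimes\yo b,R\otimes\yo a)\simeq(R\otimes\yo a)(b)
\simeq\colim_f\Map_\cD(a\oplus f,b).$$
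The cocone is induced by the unique maps $\yo f\to R$, which gives (2).

For (3) we may assume $\cC$ small, since every small diagram lies in a small full
subcategory closed under finite limits. The functors corepresented by the objects
of $\cA'$ are evaluation functors. They preserve colimits and are jointly
conservative, so the symmetric monoidal functor
$\PSh(\cA')\to\Mod_R(\PSh(\cA))$ is an equivalence \cite[5.1.6.11]{HTT}.

Let $F:\PSh(\cA)\to\PSh(\cC)$ be symmetric monoidal and cocontinuous. By the
universal property of modules \cite[4.8.5.21]{HA}, its symmetric monoidal
cocontinuous extensions to $\Mod_R(\PSh(\cA))$ correspond to commutative algebra
maps from $FR$ to the unit of $\PSh(\cC)$. That unit is terminal, so the space of
extensions is contractible. By the universal property of Day convolution
\cite[\S4.8.1]{HA}, every symmetric monoidal functor $\cA\to\PSh(\cC)$ therefore
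extends uniquely to $\cA'$. As $\cA\to\cA'$ is essentially surjective, the same
holds with target $\cC$. Applying this to each $\Fun([n],\cC)$ gives
$$\Fun^\otimes(\cA',\cC)\simeq\Fun^\otimes(\cA,\cC).$$

Finally, $\cD^\natural$ is a unital $\infty$-operad by (1), and $\cC\op$ is
cocartesian. Hence the forgetful functor from lax symmetric monoidal functors
$\cD^\natural\to\cC\op$ to ordinary functors is an equivalence
\cite[2.4.3.9]{HA}. By naturality and unitality, the lax structure maps are
induced by the coprojections. So the strong functors are the multiplicative ones.
\end{proof}

\begin{para}{Definition.}
For an $\infty$-properad $\cP$, let $\Delta_\cP\subset\Tw(\cP)^\natural$ be the
full subcategory spanned by the operations.
\end{para}

\begin{lemma}\label{lem:connected}
Let $\cP$ be an $\infty$-properad, $\cD=\Tw(\cP)$, and $\mu$ an operation. Then
$\Map_{\cD^\natural}(\mu,0)$ is empty, and the coprojections induce equivalences
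$$\Map_{\cD^\natural}(\mu,a)\sqcup\Map_{\cD^\natural}(\mu,b)
\simeq\Map_{\cD^\natural}(\mu,a\oplus b).$$
\end{lemma}

\begin{proof}
The target map $N_1\cD\to N_0\cD$ is the active map $N_3\cP\to N_1\cP$. Since
$\oplus$ is culf on $\cP$, the functor $\oplus:\cD\times\cD\to\cD$ is a right
fibration. In particular
\begin{equation}\label{eq:slices}
\cD_{/a}\times\cD_{/b}\simeq\cD_{/a\oplus b}.
\end{equation}
Given $u:d\to0$ in $\cD$, the pairs $(u,\id_0)$ and $(\id_0,u)$ have equivalent
sums, so $d\simeq0$. By freeness $\mu\oplus f\not\simeq0$ for all $f$, and the
first claim follows from \ref{prop:unit}(2).

Now consider the square
$$\xymatrix@C=3.5pc{
(\cD\times\cD)\sqcup(\cD\times\cD)\ar[r]\ar[d]_{\oplus}&\cD\times\cD\ar[d]^{\oplus}\\
\cD\ar[r]_{\mu\oplus-}&\cD,}$$
whose top map sends $(f,f')$ to $(\mu\oplus f,f')$ on the first summand and to
$(f,\mu\oplus f')$ on the second. The vertical maps are right fibrations. By
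freeness, the fibre of $\oplus:\cD\times\cD\to\cD$ over $f$ is the set of subsets
of the set indexing the operations in $f$. A subset for $\mu\oplus f$ is a subset
for $f$ together with a choice of whether to include $\mu$. So the square is an
equivalence on fibres, hence a pullback.

Let $K(d,a)$ be the $\infty$-category of pairs $(f,\,d\oplus f\to a)$, so that
$|K(d,a)|\simeq\Map_{\cD^\natural}(d,a)$ by \ref{prop:unit}(2). Pull back the top
row along $\cD_{/a}\times\cD_{/b}\to\cD\times\cD$ and use \eqref{eq:slices}. This
shows that $\oplus$ induces an equivalence
$$\big(K(\mu,a)\times K(0,b)\big)\sqcup\big(K(0,a)\times K(\mu,b)\big)
\simeq K(\mu,a\oplus b).$$
Take classifying spaces. The spaces $|K(0,a)|$ and $|K(0,b)|$ are contractible,
and adding the unique map $0\to b$ (or $0\to a$) is composition with a
coprojection.
\end{proof}

\begin{prop}\label{prop:presheaves}
For every $\infty$-properad $\cP$ there is a natural equivalence
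$$\Fun^\otimes(\Tw(\cP)\op,\cC)\simeq\Fun(\Delta_\cP\op,\cC),$$
under which a presheaf $X$ extends by
$X(\mu_1\oplus\dots\oplus\mu_k)=\prod_iX(\mu_i)$.
\end{prop}

\begin{proof}
Let $f=\mu_1\oplus\dots\oplus\mu_k$ with $k\geq0$. By Lemma~\ref{lem:connected},
the comma $\infty$-category $(\Delta_\cP)_{/f}$ is the disjoint union of the
slices $(\Delta_\cP)_{/\mu_i}$, each of which has a terminal object. So every
presheaf on $\Delta_\cP$ has a right Kan extension to $\Tw(\cP)^\natural$, given
by the stated product. Moreover a presheaf on $\Tw(\cP)^\natural$ is right Kan
extended from $\Delta_\cP$ precisely when it is multiplicative. Conclude by
\cite[4.3.2.15]{HTT} and \ref{prop:unit}(3).
\end{proof}

\section{The classification of coalgebras}\label{sec:class}

In this section $\cP$ is any small symmetric monoidal $\infty$-category, and $\cM$
is the $\infty$-category of multiplicative $\cC$-valued presheaves on
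$\Tw(\cP)^\natural$. It has finite limits, computed pointwise. When $\cP$ is an
$\infty$-properad, $\cM$ is simply $\Fun(\Delta_\cP\op,\cC)$.

\begin{para}{Definition.}\label{def:decomp}
An object $X\in\cM$ is a \emph{$\cP$-decomposition object} if it takes the basic
squares $[h,\id_x,g]$ to pullbacks:
$$X(hg)\simeq X(h)\times_{X(\id_x)}X(g).$$
A map in $\cM$ is \emph{culf} if it is cartesian on active morphisms, and
\emph{ikeo} if it is cartesian on segalic morphisms. For an $\infty$-properad it
is enough to impose the pullback condition when $hg$ is an operation, since every
square $[h,\id,g]$ is a finite sum of such squares.
\end{para}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A decomposition object takes all basic squares to pullbacks.
\item If $F$ is culf, then $FG$ is culf if and only if $G$ is. The same holds for
ikeo maps.
\item If $Y\to X$ is culf and $X$ is a decomposition object, then so is $Y$.
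\end{enumerate}
\end{lemma}

\begin{proof}
All three follow from the prism lemma; for (2) this is immediate. For (1), the
square $[hf,\id,g]$ is the pasting of $[f,\id,g]$ and $[h,f,g]$. For (3), both
$Y(g)\to Y(\id)$ and $Y(hg)\to Y(h)$ are, compatibly, base changes of
$X(g)\to X(\id)$. Hence the second is a base change of the first.
\end{proof}

\begin{theorem}\label{thm:class}
Naturally in $\cC$, the $\infty$-category $\Coalg_\cP(\Span(\cC))$ is equivalent
to the subcategory of $\Span(\cM)$ whose objects are the $\cP$-decomposition
objects and whose morphisms are the spans
$$X\xleftarrow{\ \mathrm{ikeo}\ }M\xrightarrow{\ \mathrm{culf}\ }Y.$$
In the coalgebra corresponding to $X$, an arrow $f:x\to z$ of $\cP$ acts by the
span $X(\id_z)\leftarrow X(f)\to X(\id_x)$.
\end{theorem}

\begin{proof}
We compare nerves. An $n$-simplex of $\Coalg_\cP(\Span(\cC))$ is a transformation
$$[n]\times(\cP\op)^k\longrightarrow\Span(\cC^k),$$
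natural in $\langle k\rangle\in\Fin_*$. Theorem~\ref{thm:HHLN} is natural in both
variables, and $\Tw$ preserves products. So the space of $n$-simplices is,
naturally in $[n]$, a union of components of the space of natural transformations
$$\Tw([n])\op\times(\Tw(\cP)\op)^k\longrightarrow\cC^k.$$
By \ref{prop:unit}(3), the latter are the functors $G:\Tw([n])\op\to\cM$; write
$G_{ij}$ for the value at $i\leq j$. The components in question are those for
which basic squares go to pullbacks for every $k$. Projecting to the factors of
$\cC^k$ shows that it suffices to take $k=1$.

A basic square for $[n]\times\cP\op$ is given by a composable triple. Factoring
its two outer arrows, we may assume that each of them is an identity in one of the
two coordinates. This leaves four cases, which say respectively:
\begin{enumerate}
\item[(a)] $G$ takes basic squares of $\Tw([n])$ to pullbacks;
\item[(b)] each $G_{ij}$ takes basic squares of $\Tw(\cP)$ to pullbacks;
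\item[(c)] $G_{i'j}\to G_{ij}$ is culf for $i'\leq i\leq j$;
\item[(d)] $G_{ij'}\to G_{ij}$ is ikeo for $i\leq j\leq j'$.
\end{enumerate}
In (c), precomposition in $[n]$ is paired with postcomposition in $\cP\op$, which
is precomposition in $\cP$; case (d) is dual.

Condition (a) says that $G$ is an $n$-simplex of $\Span(\cM)$. By
Lemma~\ref{lem:basic}, conditions (b)--(d) hold if and only if every vertex
$G_{jj}$ is a decomposition object and every edge
$G_{ii}\leftarrow G_{ij}\to G_{jj}$ is an ikeo--culf span. These are exactly the
$n$-simplices of the stated subcategory.
\end{proof}

\begin{cor}\label{cor:based}
The $\infty$-category of $\cP$-coalgebras in $\Span(\cC)$ and based homomorphisms
is equivalent to that of $\cP$-decomposition objects in $\cC$ and culf maps.
\end{cor}

\begin{proof}
Every $f:x\to z$ receives a segalic morphism from $\id_x$. So an ikeo map that is
invertible at all the objects $\id_x$ is invertible. The spans with invertible
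left leg form the subcategory $\cM\subset\Span(\cM)$.
\end{proof}

\section{Decomposition spaces over an operad}\label{sec:operads}

From now on $\cO$ is a small $\infty$-operad with envelope $\cE$.

\begin{para}{Active and inert maps.}
Let $\mu:x\to c$ be an operation. For an arrow $g$ with target $x$, the active
morphism $\mu\to\mu g$ gives a map in $\Delta_\cO$, which we also call
\emph{active}. Every active morphism of $\Tw(\cE)$ is a sum of these, so a map of
presheaves on $\Delta_\cO$ is culf if and only if it is cartesian on active maps.

For an operation $\alpha:c\oplus z\to c'$, write
$\alpha\circ_1\mu=\alpha(\mu\oplus\id_z)$. The composite
$$\mu\longrightarrow\mu\oplus\id_z\longrightarrow\alpha\circ_1\mu$$
of the coprojection and the segalic morphism is called \emph{inert}. The
\emph{active--inert square} of $(\alpha,\mu,g)$ is the outer rectangle of
\begin{equation}\label{eq:actinert}
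\vcenter{\xymatrix{
\mu\ar[r]\ar[d]&\mu\oplus\id_z\ar[r]\ar[d]&\alpha\circ_1\mu\ar[d]\\
\mu g\ar[r]&\mu g\oplus\id_z\ar[r]&\alpha\circ_1(\mu g).}}
\end{equation}
\end{para}

The next result says that a map $\mu\to\nu$ in $\Delta_\cO$ is the same as a way
of writing $\nu$ in the form $\alpha\circ_1(\mu g)$.

\begin{prop}\label{prop:maps}
Let $\mu:x\to c$ be an operation, $w$ an object of $\cE$, and $c'$ a colour. The
total space of the family $\Map_{\Delta_\cO}(\mu,\nu)$, indexed by
$\nu\in\cE(w,c')$, is
$$\coprod_S\cE(w_S,x)\times\cE(c\oplus w_{S^c},c').$$
The triple $(S,g,\alpha)$ corresponds to the active map $\mu\to\mu g$ followed by
the inert map $\mu g\to\alpha\circ_1(\mu g)$.
\end{prop}

\begin{proof}
Since $\Tw(\cE)\to\cE\op\times\cE$ is a left fibration, for $f:z'\to z$ the total
space of the family $\Map_{\Tw(\cE)}(\mu\oplus f,\nu)$ is
$\cE(w,x\oplus z')\times\cE(c\oplus z,c')$. By \ref{prop:unit}(2) and
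\eqref{eq:env}, the space we want is therefore
$$\coprod_S\ \cE(w_S,x)\times
\colim_{(z'\to z)\in\Tw(\cE)\op}\cE(w_{S^c},z')\times\cE(c\oplus z,c').$$
The colimit is a coend. By the co-Yoneda lemma it is $\cE(c\oplus w_{S^c},c')$,
included at the identity of $w_{S^c}$.
\end{proof}

\begin{prop}\label{prop:actinert}
A presheaf $X:\Delta_\cO\op\to\cC$ is a decomposition object if and only if it
takes active--inert squares to pullbacks.
\end{prop}

\begin{proof}
Call a square \emph{good} if $X$ takes it to a pullback. Sums of good squares are
good, and $[h,f,g]$ is good when $g$ or $h$ is an identity. The left-hand square
of \eqref{eq:actinert} is always good, as its rows become product projections. So
the active--inert square is good if and only if
$[\alpha,\mu\oplus\id_z,g\oplus\id_z]$ is. With \ref{lem:basic}(1), this proves
necessity.

Conversely, consider $[h,\id,g]$ with $h$ an operation, and write
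$g=g_1\oplus\dots\oplus g_k$ as a sum of operations. Attaching the $g_i$ one at a
time expresses this square as a pasting of squares which, up to a permutation of
inputs, have the form
$$Q=[h,\ \id_c\oplus f,\ g_i\oplus\id_z].$$
Here $c$ is the target of $g_i$ and $z$ is the source of $f$. The square
$Q'=[\id_c,\id_c,g_i]\oplus[f,\id_z,\id_z]$ is good. The pasting of $Q'$ and $Q$
is $[h(\id_c\oplus f),\ \id_c\oplus\id_z,\ g_i\oplus\id_z]$, which is good by
hypothesis. Hence $Q$ is good by the prism lemma.
\end{proof}

\begin{para}{Discrete operads.}\label{discrete}
If $\cO$ is an operad in sets, Proposition~\ref{prop:maps} shows that
$\Delta_\cO$ is an ordinary category. Its maps compose by substitution. This is
clear for two active or two inert maps. An inert map followed by an active one,
$\mu\to\alpha\circ_1\mu\to\alpha(\mu g\oplus g')$, equals
$$\mu\to\mu g\to\big(\alpha(\id_c\oplus g')\big)\circ_1(\mu g),$$
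because there is only one map $0\to g'$ in $\Tw(\cE)^\natural$. Thus $\Delta_\cO$
is Burkin's twisted arrow category \cite{Burkin}. For general $\cO$ the mapping
spaces have the same description as in \cite{Hoang}; we do not need a comparison
with that model.

For $\cO=\Ass$, an operation is a finite linear order. If $\mu$ and $\nu$ have $m$
and $n$ inputs, a triple $(S,g,\alpha)$ cuts the inputs of $\nu$ into $m+2$
consecutive, possibly empty, blocks. This is a monotone map $[m]\to[n]$, so
$\Delta_\Ass\simeq\Delta$. Active and inert maps are the usual ones, and the
active--inert squares are the pushouts of \cite[Lemma~2.7]{GKT1}. Hence
$\Ass$-decomposition objects in $\Sp$ are decomposition spaces, and
Theorem~\ref{thm:class} contains \cite[Theorem~7.4]{GKT1}.

For $\cO=\Com$, an operation is a finite set, and a map $A\to B$ is a partial
function from $B$ to $A$. So $\Delta_\Com$ is Segal's category
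$\Gamma=\Fin_*\op$.
\end{para}

\section{Intervals}\label{sec:intervals}

We now take $\cC=\Sp$. Let $\Dcmp_\cO$ be the $\infty$-category of
$\cO$-decomposition spaces and \emph{culf} maps, and write $\Culf(X,Y)$ for its
mapping spaces. By Corollary~\ref{cor:based}, it is the $\infty$-category of
$\cO$-coalgebras in $\LIN$ and based homomorphisms.

\begin{lemma}\label{lem:local}
Let $F_i:Y_i\to X$ be culf maps in $\PSh(\Delta_\cO)$ which are jointly surjective
on $\pi_0X(\mu)$ for every $\mu$.
\begin{enumerate}
\item If every $Y_i$ is a decomposition space, then so is $X$.
\item A map $G:X\to Z$ is culf if every $GF_i$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For an active map $a:\mu\to\mu'$ and $x\in X(\mu)$, let $X[a]_x$ be the fibre of
$X(\mu')\to X(\mu)$ over $x$. A map $G$ is culf if and only if all the maps
$X[a]_x\to Z[a]_{Gx}$ are equivalences. Writing $x\simeq F_iy$, we get (2) by
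two-out-of-three.

Consider an active--inert square with inert side $j:\mu\to\nu$ and active sides
$a$ and $b$ out of $\mu$ and $\nu$. It goes to a pullback if and only if
$X[b]_x\to X[a]_{j^*x}$ is an equivalence for all $x\in X(\nu)$. For
$x\simeq F_iy$, the culf map $F_i$ identifies this with the corresponding map for
$Y_i$ at $y$. This proves (1).
\end{proof}

\begin{prop}\label{prop:colimits}
The $\infty$-category $\Dcmp_\cO$ has small colimits, and they are computed
pointwise.
\end{prop}

\begin{proof}
Let $X$ be the pointwise colimit of a small diagram $(X_i)$ in $\Dcmp_\cO$. For
each active map $\mu\to\mu'$, the transformation of diagrams
$X_i(\mu')\to X_i(\mu)$ is cartesian. Descent in $\Sp$ \cite[6.1.3.9]{HTT} gives
$X_i(\mu')\simeq X_i(\mu)\times_{X(\mu)}X(\mu')$. So the maps $X_i\to X$ are culf,
and they are jointly surjective. By \ref{lem:local}(1), $X$ is a decomposition
space. By \ref{lem:local}(2), the equivalence $\Map(X,Z)\simeq\lim_i\Map(X_i,Z)$
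restricts to $\Culf(X,Z)\simeq\lim_i\Culf(X_i,Z)$.
\end{proof}

\begin{para}{Ambifinal maps and intervals.}\label{def:interval}
The culf maps in $\PSh(\Delta_\cO)$ are those right orthogonal to the maps $\yo a$
with $a$ active. By \cite[5.5.5.7]{HTT} they form the right class of a
factorisation system, whose left class is the saturated class generated by the
$\yo a$. As in \cite{HK}, we call its members \emph{ambifinal}. A culf map under
$\yo\mu$ between the targets of two ambifinal maps is an equivalence, by
uniqueness of factorisations.

An \emph{edge} of $X$ is a map $\yo(\id_c)\to X$ for some colour $c$. An
\emph{$\cO$-interval} is an $\cO$-decomposition space admitting an ambifinal edge.
The intervals span a full subcategory $\Int_\cO\subset\Dcmp_\cO$. They are
described explicitly for $\Ass$ and $\Com$ in Proposition~\ref{prop:explicit}.

For a decomposition space $X$ and $x\in X(\mu)$, write
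$$\yo\mu\longrightarrow I(x)\longrightarrow X$$
for the ambifinal--culf factorisation of $x$. Then $I(x)$ is an interval: it is a
decomposition space by \ref{lem:basic}(3), and $\mu$ receives an active map from
the identity of its output colour. The \emph{intervals of $X$} are the intervals
admitting a culf map to $X$. Each of them is equivalent to some $I(x)$, so up to
equivalence they form a small set.
\end{para}

\begin{lemma}\label{lem:key}
Let $e:\yo\mu\to A$ be ambifinal and let $F:Y\to X$ be culf. Then
$$\xymatrix{\Culf(A,Y)\ar[r]^-{e^*}\ar[d]&Y(\mu)\ar[d]\\
\Culf(A,X)\ar[r]_-{e^*}&X(\mu)}$$
is a pullback.
\end{lemma}

\begin{proof}
With $\Map$ in place of $\Culf$, this is the orthogonality of $e$ and $F$. By
\ref{lem:basic}(2), a map $G:A\to Y$ is culf if and only if $FG$ is.
\end{proof}

\begin{cor}\label{cor:atomic}
For every interval $A$, the functor $\Culf(A,-):\Dcmp_\cO\to\Sp$ preserves small
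colimits.
\end{cor}

\begin{proof}
Choose an ambifinal map $\yo\mu\to A$ and let $X=\colim_iX_i$. By
Lemma~\ref{lem:key},
$$\Culf(A,X_i)\simeq\Culf(A,X)\times_{X(\mu)}X_i(\mu),$$
naturally in $i$. Base change preserves colimits in $\Sp$, and
$\colim_iX_i(\mu)=X(\mu)$ by Proposition~\ref{prop:colimits}.
\end{proof}

A full subcategory $\cJ\subset\Int_\cO$ is \emph{closed} if it contains the
intervals of each of its objects. For example, the intervals of any decomposition
space form an essentially small closed subcategory. Let
$\Dcmp_\cJ\subset\Dcmp_\cO$ be the full subcategory of those $X$ whose intervals
all lie in $\cJ$.

\begin{theorem}\label{thm:free}
Let $\cO$ be a small $\infty$-operad.
\begin{enumerate}
\item For every essentially small closed $\cJ\subset\Int_\cO$, the functor
$X\mapsto\Culf(-,X)$ is an equivalence
$$\Dcmp_\cJ\simeq\PSh(\cJ).$$
\item The functor $\Dcmp_\cO\to\Fun(\Int_\cO\op,\Sp)$ given by the same formula is
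fully faithful, and its image consists of the small colimits of representables.
\end{enumerate}
Thus $\cO$-coalgebras in $\LIN$ and based homomorphisms form the free cocompletion
of $\Int_\cO$.
\end{theorem}

\begin{proof}
(1) Let $N:\Dcmp_\cO\to\PSh(\cJ)$ be given by the stated formula. By
Proposition~\ref{prop:colimits}, the inclusion of $\cJ$ extends to a cocontinuous
functor $L:\PSh(\cJ)\to\Dcmp_\cO$, left adjoint to $N$. The unit $\id\to NL$ is
invertible on representables, and $NL$ is cocontinuous by
Corollary~\ref{cor:atomic}. So the unit is invertible and $L$ is fully faithful.

An object in the image of $L$ is a colimit of objects $A_i\in\cJ$. By
Corollary~\ref{cor:atomic}, a culf map to it from an interval $B$ factors through
some $A_i$, so $B\in\cJ$. Hence $L$ lands in $\Dcmp_\cJ$.

Conversely, let $X\in\Dcmp_\cJ$ and let $\varepsilon:LNX\to X$ be the counit. By
the triangle identity, $N\varepsilon$ is invertible. Given $x\in X(\mu)$, apply
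Lemma~\ref{lem:key} to $\yo\mu\to I(x)$ and $\varepsilon$. It identifies the fibre
of $\varepsilon$ over $x$ with the fibre of
$$\Culf(I(x),LNX)\longrightarrow\Culf(I(x),X)$$
over the map $I(x)\to X$. This fibre is contractible, since $I(x)\in\cJ$. Hence
$\varepsilon$ is invertible.

(2) The functor is cocontinuous by Corollary~\ref{cor:atomic}, and it restricts to
the Yoneda embedding on $\Int_\cO$. By the Yoneda lemma it induces equivalences on
mapping spaces out of intervals, hence also out of small colimits of intervals.
Every $X$ is such a colimit, by (1) applied to the intervals of $X$. Both claims
follow.
\end{proof}

\begin{para}{Remark.}
Unlike Theorem~\ref{thm:class}, this result does not extend to all
$\infty$-properads. Take $\cP$ to be the opposite of the envelope of $\Ass$. Then
$\cP$-coalgebras are associative algebras, and based homomorphisms are the ikeo
maps of ordinary decomposition spaces. These are invertible in degree $0$. The
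resulting $\infty$-category is disconnected, so it has no initial or terminal
object.
\end{para}

\section{The universal decomposition space}\label{sec:universal}

For an essentially small closed $\cJ\subset\Int_\cO$, let $\cU_\cJ$ be the
$\infty$-category whose objects are the ambifinal maps $\yo\mu\to A$ with
$A\in\cJ$, and whose morphisms are the commutative squares in which $A'\to A$ is
culf. It has a projection to $\Delta_\cO$.

\begin{theorem}\label{thm:terminal}
The projection $\cU_\cJ\to\Delta_\cO$ is a right fibration. The corresponding
presheaf is $U_\cJ=\colim_{A\in\cJ}A$, and this is a terminal object of
$\Dcmp_\cJ$. The unique culf map $X\to U_\cJ$ sends $x\in X(\mu)$ to
$\yo\mu\to I(x)$.
\end{theorem}

\begin{proof}
The terminal presheaf on $\cJ$ is the colimit of the Yoneda embedding. So
$U_\cJ=\colim_{A\in\cJ}A$ is terminal by \ref{thm:free}(1).

Given $e:\yo\mu\to A$ in $\cU_\cJ$ and $\varphi:\mu'\to\mu$, the factorisation
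$\yo\mu'\to I(\varphi^*e)\to A$ is a lift of $\varphi$. It is cartesian by
orthogonality and \ref{lem:basic}(2). The fibre $\cU_\mu$ over $\mu$ is an
$\infty$-groupoid by \ref{def:interval}. Hence the projection is a right
fibration.

Let $\cK\supset\cU_\cJ$ be defined in the same way, but allowing all maps
$\yo\mu\to A$. Composition with the colimit cocone defines a functor over
$\Delta_\cO$ from $\cK$ to the category of elements of $U_\cJ$. On fibres we get
$$\cU_\mu\longrightarrow\cK_\mu\longrightarrow U_\cJ(\mu).$$
Now $\cK_\mu\to\cJ$ is the left fibration classified by $A\mapsto A(\mu)$, and the
colimit $U_\cJ$ is pointwise. So the second map induces
$|\cK_\mu|\simeq U_\cJ(\mu)$ \cite[3.3.4.6]{HTT}. By Lemma~\ref{lem:key}, the
first map has the right adjoint $x\mapsto(\yo\mu\to I(x))$, so it induces
$\cU_\mu\simeq|\cK_\mu|$. We have obtained a fibrewise equivalence of right
fibrations, hence an equivalence.

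For the last claim, the composite $I(x)\to X\to U_\cJ$ is culf. By terminality it
is the coprojection into the colimit, which has the stated effect on
$\yo\mu\to I(x)$.
\end{proof}

\begin{para}{Size.}\label{size}
Theorem~\ref{thm:terminal} applies to an arbitrary closed $\cJ\subset\Int_\cO$
after passing to a larger universe. Indeed, the inclusion of small presheaves into
large ones preserves small colimits, hence ambifinal maps, and it preserves culf
maps. So the factorisations $I(x)$ are unchanged, and $\cJ$ is still closed.
Taking $\cJ=\Int_\cO$ gives the following.
\end{para}

\begin{cor}
For every small $\infty$-operad $\cO$ there is a large $\cO$-decomposition space
$U_\cO$ such that $\Culf(X,U_\cO)$ is contractible for every small
$\cO$-decomposition space $X$.
\end{cor}

\begin{para}{The decomposition space $U$.}
Now let $\cO=\Ass$. A decomposition space is \emph{complete} if
$s_0:X_0\to X_1$ is a monomorphism. A culf map is cartesian on $s_0$, so the
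intervals of a complete decomposition space are complete. In particular the
complete intervals form a closed subcategory.

In \cite{GKT3} intervals are defined differently. They form a full subcategory
$\cI$ of complete decomposition spaces and \emph{all} simplicial maps, containing
the representables $\Delta[n]$, and equipped with a class of \emph{stretched}
maps. We use only the following facts from \cite[\S\S3--4]{GKT3}.
\begin{enumerate}
\item[(I1)] Stretched and culf maps form a factorisation system on $\cI$
\cite[Proposition~4.2]{GKT3}.
\item[(I2)] Every object of $\cI$ receives a stretched map from $\Delta[1]$. Every
edge of a complete decomposition space $X$ factors as $\Delta[1]\to A\to X$, with
$A\in\cI$, the first map stretched, and the second culf.
\end{enumerate}
By definition, $U$ is the large simplicial space associated with the right
fibration over $\Delta$ whose objects are the stretched maps $\Delta[n]\to A$, and
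whose morphisms are the commutative squares in which $A'\to A$ is culf.
\end{para}

\begin{lemma}\label{lem:retract}
Suppose that an ambifinal map $b:\yo\mu\to B$ lifts through a culf map
$s:A'\to B$. If $p:B\to A$ is such that $ps$ is invertible, then $p$ is
invertible.
\end{lemma}

\begin{proof}
Orthogonality of $b$ and $s$ gives a section of $s$. As $s$ also has a retraction,
it is invertible, and hence so is $p$. (This holds for any $\cO$.)
\end{proof}

\begin{lemma}\label{lem:compare}
The objects of $\cI$ are, up to equivalence, the complete $\Ass$-intervals. For
$A\in\cI$, a map $\Delta[n]\to A$ is stretched if and only if it is ambifinal.
\end{lemma}

\begin{proof}
Let $e:\Delta[1]\to A$ be stretched. Factor it as $pb$, with $b:\Delta[1]\to B$
ambifinal and $p$ culf. Then $B$ is a complete decomposition space, so (I2) gives
$b=se'$ with $e'$ stretched and $s$ culf. Now $e=(ps)e'$ with $e$ and $e'$
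stretched and $ps$ culf, so $ps$ is invertible by (I1). By
Lemma~\ref{lem:retract}, $p$ is invertible. Thus stretched edges are ambifinal.

By (I2), every object of $\cI$ is therefore a complete interval, and the
factorisation in (I2) is the ambifinal--culf factorisation. Applying it to an
ambifinal edge shows that every complete interval is equivalent to an object of
$\cI$.

Finally, for $A\in\cI$ the ambifinal--culf factorisation of a map
$\Delta[n]\to A$ now takes place in $\cI$. Its first factor is left orthogonal to
all culf maps, hence stretched by (I1). So it coincides with the stretched--culf
factorisation, which proves the second claim.
\end{proof}

We can now prove \cite[Conjecture~5.4]{GKT3}.

\begin{theorem}\label{thm:GKT}
For every complete decomposition space $X$, the space of culf maps $X\to U$ is
contractible.
\end{theorem}

\begin{proof}
Let $\cJ$ consist of the complete intervals. By Lemma~\ref{lem:compare}, the right
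fibration defining $U$ is $\cU_\cJ\to\Delta$. The intervals of $X$ lie in $\cJ$.
Apply Theorem~\ref{thm:terminal} and \ref{size}.
\end{proof}

\begin{para}{Remark.}
By \cite[\S6]{GKT3}, the M\"obius intervals span a small M\"obius decomposition
space, with a culf monomorphism to $U$, which receives a culf map from every
M\"obius decomposition space. By Theorem~\ref{thm:GKT} it is a terminal object in
the $\infty$-category of M\"obius decomposition spaces and culf maps, with no
proviso about size.
\end{para}

\section{Examples}\label{sec:examples}

For the operads $E_n$, the classification is given by
Propositions~\ref{prop:maps} and~\ref{prop:actinert} in terms of spaces of little
discs. We spell out the limiting case $E_\infty=\Com$. For $\cC$ the category of
sets, and on equivalence classes of objects, it is \cite[Theorem~5.6]{CMS}.

\begin{cor}\label{cor:comm}
Cocommutative coalgebras in $\Span(\cC)$ are equivalent to functors
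$\Fin_*\to\cC$ whose underlying simplicial object is a decomposition object. The
homomorphisms are the spans of such functors whose underlying simplicial span is
ikeo--culf.
\end{cor}

\begin{proof}
The underlying simplicial object is the restriction along
$\Delta_\Ass\to\Delta_\Com$; see \ref{discrete}. By choosing orders on inputs,
every active--inert square and every active or segalic morphism lifts from $\Com$
to $\Ass$. Apply Theorem~\ref{thm:class} and Proposition~\ref{prop:actinert}.
\end{proof}

A \emph{bialgebra} is an associative algebra in coassociative coalgebras. Monoidal
decomposition spaces give bialgebras \cite[\S9]{GKT1}, and double $2$-Segal spaces
give lax ones \cite{Penney2}. We can describe all bialgebras.

\begin{cor}
The space of bialgebras in $\Span(\cC)$ is equivalent to the space of bisimplicial
objects $X$ in $\cC$ which are decomposition objects in each variable, and for
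which the natural maps
$$X_{m,k}\to X_{m,1}\times_{X_{1,1}}X_{1,k}
\qquad\text{and}\qquad
X_{m,k}\to(X_{m,1})^k\times_{(X_{1,1})^{mk}}(X_{1,k})^m$$
are equivalences for all $m,k\geq0$.
\end{cor}

\begin{proof}
Put $\cC'=\Fun(\Delta\op,\cC)$. The inclusion
$\Coalg_\Ass(\Span(\cC))\subset\Span(\cC')$ is natural in $\cC$, and both sides
preserve products in $\cC$. Applying it to $\langle k\rangle\mapsto\cC^k$ shows
that it is symmetric monoidal. So a bialgebra is an algebra in $\Span(\cC')$ whose
underlying object and $k$-fold multiplications lie in this subcategory.

Since $\Span(\cC')$ is self-dual, Theorem~\ref{thm:class} identifies its algebras
with decomposition objects $[k]\mapsto X_{\bullet,k}$ in $\cC'$. The remaining
conditions are that $X_{\bullet,1}$ be a decomposition object and that the spans
$(X_{\bullet,1})^k\leftarrow X_{\bullet,k}\to X_{\bullet,1}$ be ikeo--culf. By the
prism lemma, being culf or ikeo can be tested on the active or segalic morphisms
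out of identities. This gives the first and the second displayed map,
respectively. Each $X_{\bullet,k}$ is then a decomposition object by
\ref{lem:basic}(3).
\end{proof}

Next we compute intervals. The formula in (1) below is the factorisation interval
of \cite{LM,GKT3}, here without any completeness assumption. In (2) we view a
$\Gamma$-space as a functor on finite sets and partial functions, and we write
$X_n=X(\{1,\dots,n\})$. A subscript $a$ denotes the fibre over $a\in X_1$ of the
active map to $X_1$.

\begin{prop}\label{prop:explicit}
Let $X$ be an $\cO$-decomposition space and $a\in X_1$.
\begin{enumerate}
\item For $\cO=\Ass$ we have $I(a)_n=(X_{n+2})_a$. The edge $a$ is ambifinal if
and only if $X$ is a Segal space and $a$ goes from an initial object to a terminal
object.
\item For $\cO=\Com$ we have $I(a)(A)=X(A\sqcup\{\infty\})_a$, where a partial
function acts by sending the points outside its domain to $\infty$. The edge $a$
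is ambifinal if and only if the first projection $(X_2)_a\to X_1$ is an
equivalence, that is, every edge has a unique complement in $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $I'(a)$ for the presheaf given by the formula, and call an edge \emph{long}
if it satisfies the stated condition. We check three things.
\begin{enumerate}
\item[(i)] There is a culf map $I'(a)\to X$ and an edge $\omega$ of $I'(a)$ over
$a$, both natural in $(X,a)$.
\item[(ii)] The edge $\omega$ is long.
\item[(iii)] If $a$ is long, then $I'(a)\to X$ is an equivalence.
\end{enumerate}
These suffice. Suppose $a$ is long, and factor it as an ambifinal edge $b$ of $B$
followed by a culf map $p:B\to X$. As $p$ is culf, $I'(b)\simeq I'(a)$, so
$I'(b)\to B\to X$ is invertible by (iii). By (i) and Lemma~\ref{lem:retract}, $p$
is invertible. Thus long edges are ambifinal, and (i) and (ii) give $I'(a)=I(a)$
for all $a$. If $a$ is ambifinal, then $(X,a)\simeq(I'(a),\omega)$, so $a$ is long.

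For (ii) we use the following pullbacks from \cite[Lemma~3.10]{GKT1}:
\begin{equation}\label{eq:bonus}
\vcenter{\xymatrix{X_2\ar[r]^{s_0}\ar[d]_{d_1}&X_3\ar[d]^{d_2}\\X_1\ar[r]_{s_0}&X_2}}
\qquad\qquad
\vcenter{\xymatrix{X_2\ar[r]^{s_2}\ar[d]_{d_1}&X_3\ar[d]^{d_1}\\X_1\ar[r]_{s_1}&X_2.}}
\end{equation}

\emph{The case $\Ass$.} Here $I'(a)$ is a fibre of the map from
$\Dec_\bot\Dec_\top X$ to the constant simplicial space $X_1$. The double decalage
is Segal and culf over $X$ \cite[Proposition~4.9]{GKT1}, hence so is $I'(a)$. Take
$\omega=s_0s_1a$, an edge from $s_0a$ to $s_1a$. By the first square of
\eqref{eq:bonus}, $s_0$ identifies $(X_2)_a=I'(a)_0$ with the space of edges out
of $s_0a$, and the target map becomes $d_1s_0=\id$. So $s_0a$ is initial. Dually,
$s_1a$ is terminal.

If $a$ is long, the space of edges with the same endpoints as $a$ is contractible.
So $(X_{n+2})_a$ is the fibre of $X_1\times_{X_0}X_n\times_{X_0}X_1$ over these
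endpoints, and this is $X_n$.

\emph{The case $\Com$.} The map $I'(a)\to X$ discards $\infty$. It is culf by the
active--inert pullbacks. Let $\omega$ be the image of $a$ under
$\{1\}\subset\{1,\infty\}$. By the second square of \eqref{eq:bonus}, the
inclusion $\{1,2\}\subset\{1,2,\infty\}$ identifies $(X_2)_a$ with
$(I'(a)_2)_\omega$. The first projection of $I'(a)$ sends $2$ to $\infty$. The
composite is induced by a bijection $\{1,2\}\to\{1,\infty\}$, so $\omega$ is long.

If $a$ is long, the culf map $I'(a)\to X$ is an equivalence on edges, hence an
equivalence.
\end{proof}

\begin{para}{Running example: graphs.}\label{ex:graphs}
Let $\mathbf G(A)$ be the groupoid of finite graphs with a function from the vertex
set to $A$. A partial function acts by relabelling vertices and deleting those
whose label is outside its domain. The underlying simplicial groupoid is the
decomposition space of \ref{ex:intro}, so its coalgebra is coherently
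cocommutative by Corollary~\ref{cor:comm}.

By Proposition~\ref{prop:explicit}, the interval of a graph with vertex set $V$ is
$A\mapsto(A\sqcup\{\infty\})^V$, which is the representable $\yo V$. The edges of
$\yo V$ are the subsets $S\subset V$, and $I(S)=\yo S$. So the representables form
a closed subcategory $\cJ$, in which injections give culf maps. There are no other
culf maps. Indeed, a map $\yo V\to\yo W$ is a partial function $\varphi$ from $W$
to $V$. It sends the edge $\{v\}$, which has two splittings, to the edge
$\varphi^{-1}(v)$. If the map is culf, each $\varphi^{-1}(v)$ is therefore a
singleton.

Thus $\cJ$ is the category of finite sets and injections. By
Theorem~\ref{thm:free}, the cocommutative coalgebras with intervals in $\cJ$ are
\emph{exactly} the space-valued restriction species. (The passage from restriction
species to decomposition spaces is due to \cite{GKTr}.) By
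Theorem~\ref{thm:terminal}, $U_\cJ(A)$ is the groupoid of finite sets over $A$.
This gives the binomial coalgebra, and forgetting the edges is the only based
homomorphism of cocommutative coalgebras from the coalgebra of graphs to it.
\end{para}

Finally, \cite{GKT1} observes that many classical reductions of incidence
coalgebras are induced by culf maps. Theorem~\ref{thm:free} provides cofree
coalgebras, and these show exactly when that happens.

\begin{cor}
Let $X$ be a decomposition space and $\sim$ an equivalence relation on $\pi_0X_1$.
The following are equivalent.
\begin{enumerate}
\item There is a culf map of decomposition spaces $F:X\to Y$ such that
$Fa\simeq Fb$ if and only if $a\sim b$.
\item Whenever $a\sim b$, there is an equivalence $I(a)\simeq I(b)$ under
$\Delta[1]$ such that corresponding edges have related images in $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Given (1) and $a\sim b$, uniqueness of factorisations gives equivalences
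$I(a)\simeq I(Fa)\simeq I(Fb)\simeq I(b)$ under $\Delta[1]$ and over $Y$. This
proves (2).

Assume (2), and let $\cJ$ consist of the intervals of $X$. The functor
$Z\mapsto Z_1$ on $\Dcmp_\cJ\simeq\PSh(\cJ)$ is cocontinuous, so it has a right
adjoint. Let $Y$ be the value of this adjoint at the set $Q=\pi_0X_1/{\sim}$, and
let $F:X\to Y$ be adjoint to the quotient map $X_1\to Q$. The quotient map factors
through $F_1$, so $Fa\simeq Fb$ implies $a\sim b$. If $a\sim b$, the two culf maps
$$I(a)\to X\to Y\qquad\text{and}\qquad I(a)\simeq I(b)\to X\to Y$$
are adjoint to the same map $I(a)_1\to Q$, hence homotopic. Restricting to
$\Delta[1]$ gives $Fa\simeq Fb$.
\end{proof}

\end{document}
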